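\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\z}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumh}{\sideset{}{^h}\sum}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The sixth moment of $\Gamma_1(q)$ $L$-functions]{A short proof of the sixth moment asymptotic for $\Gamma_1(q)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chandee and Li on the shifted sixth moment of the $L$-functions of cusp forms for $\Gamma_1(q)$, with the same hypotheses and the same error term $O(q^{-1/4+\eps})$. The error terms are estimated with the convexity bound for Dirichlet $L$-functions, and the off-diagonal main terms are deduced from the diagonal by symmetry.
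\end{abstract}

\maketitle

\section{Introduction}

Precise conjectures for the moments of $L$-functions were made by Keating and Snaith \cite{KS}, and were developed further by Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} and by Diaconu, Goldfeld and Hoffstein \cite{DGH}. In a unitary family the sixth moment should grow like the ninth power of the logarithm of the conductor, with leading coefficient $42/9!$ times an arithmetic factor. Conrey, Iwaniec and Soundararajan \cite{CIS} confirmed this for Dirichlet $L$-functions, averaged over the character, the modulus and a short piece of the critical line. The last average was later removed by Chandee, Li, Matom\"aki and Radziwi\l\l{} \cite{CLMR}.

Our subject is a unitary family of degree two. Let $q$ be a large prime, let $k\ge5$ be a fixed odd integer, and put $Q=q/4\pi^2$. An odd character $\chi$ modulo $q$ is primitive, so $S_k(\Gamma_0(q),\chi)$ has an orthogonal basis $\mathcal H_\chi$ of newforms with first coefficient $1$. Together these bases span $S_k(\Gamma_1(q))$. For $f\in\mathcal H_\chi$ let
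\[
L(f,s)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}=\prod_p\Big(1-\frac{\lambda_f(p)}{p^s}+\frac{\chi(p)}{p^{2s}}\Big)^{-1}.
\]
Its completion is entire, and there is a number $\omega_f$ of modulus one such that
\begin{equation}\label{eq:FE}
\Lambda(f,\tfrac12+s):=Q^{s/2}\,\Gamma(\tfrac k2+s)L(f,\tfrac12+s)=\omega_f\Lambda(\bar f,\tfrac12-s).
\end{equation}
We write $\sum^h$ for a sum weighted by $\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$. Here $\|f\|^2$ is the integral of $|f|^2y^{k-2}\,dx\,dy$ over $\Gamma_0(q)\backslash\mathbb H$, the normalization in which Petersson's formula has the form used in \cite{CL}.

Using the large sieve of Iwaniec and Xiaoqing Li \cite{IL}, Djankovi\'c \cite{Dj} bounded the sixth moment of this family at the central point by $q^\eps$. Chandee and Xiannan Li \cite{CL} then found an asymptotic formula after a short average on the critical line. Stucky \cite{St} adapted their method to obtain the sharp upper bound $(\log q)^9$ at the central point. We give a new proof of the theorem of Chandee and Li. Its leading term is as follows.

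\begin{thm}\label{thm:lead}
Fix an odd integer $k\ge5$. As $q\to\infty$ through the primes,
\[
\frac2{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=-1}}\ \sumh_{f\in\mathcal H_\chi}\int_{-\infty}^\infty|\Lambda(f,\tfrac12+it)|^6\,dt\sim\frac{42}{\zeta(3)}\frac{(\log q)^9}{9!}\int_{-\infty}^\infty|\Gamma(\tfrac k2+it)|^6\,dt.
\]
\end{thm}

The full result, with six shifts and the error term $O(q^{-1/4+\eps})$, is Theorem \ref{thm:main}. It is \cite[Theorem 2.5]{CL} with the arithmetic factor written in closed form. The constant $1/\zeta(3)$ is not the Euler product printed in (1.4) and Theorem 1.2 of the arXiv version of \cite{CL}. That product is a miscalculation of the value of their arithmetic factor at zero shifts, and their Theorem 2.5 is unaffected. We verify these statements in Appendix \ref{app}.

\subsection{Outline of paper}
Sections \ref{sec:afe}--\ref{sec:off} follow the opening steps of \cite{CL}. An approximate functional equation and Petersson's formula produce a diagonal term, together with off-diagonal terms modelled by
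\[
\sum_{c\ge1}\frac1{cq}\ \sumstar_{\substack{a\bmod cq\\ a\equiv1\bmod q}}\ \sum_{n_1,n_2\ll q^{3/2}}\frac{d_3(n_1)d_3(n_2)}{\sqrt{n_1n_2}}\,e\Big(\frac{\bar an_1+an_2}{cq}\Big)J_{k-1}\Big(\frac{4\pi\sqrt{n_1n_2}}{cq}\Big).
\]
Both $a/cq$ and $\bar a/cq$ lie within $1/cq$ of a fraction with denominator $c$. This is the lowering of the conductor on which \cite{IL} and \cite{CL} rest. We replace the two long parts of \cite{CL} that come after it.

The first concerns the error terms. In \cite{CL} the sum over $c$ is truncated by Weil's bound, the other sums are cut into dyadic pieces and transformed by Voronoi summation, and the resulting oscillatory integrals are examined case by case. We apply Mellin inversion to the complete sums and expand the additive characters in Dirichlet characters (Section \ref{sec:mellin}). This expansion is a familiar device; see \cite{CG}, and compare the role of the principal character in \cite{CIS}. The convexity bound and Plancherel's theorem then treat all $c$ at once (Section \ref{sec:error}). No ranges need to be distinguished, because the Bessel kernel satisfies two homogeneous bounds (Lemma \ref{lem:bessel}).

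The second concerns the off-diagonal main terms. In \cite{CL} they are transformed by a Poisson summation argument from \cite{IL}, and then matched with the conjecture of \cite{CFKRS} by an exact computation of Euler factors. We show only that each is a specific power of $Q$ times a coefficient independent of $q$ (Section \ref{sec:main}). The moment is symmetric in its six shifts, and distinct powers of $Q$ are linearly independent. Hence the diagonal coefficient determines all twenty coefficients (Section \ref{sec:end}). This symmetry is used in \cite[\S2]{CL} to guess the answer, and the related idea of transporting one residue by a group of functional equations appears in \cite{DGH}.

No result of \cite{CL} is used in the proof.

\section{Notation and the shifted sixth moment}\label{sec:notation}

Write $e(x)=e^{2\pi ix}$. A star on a sum restricts it to reduced residue classes. A function of several positive integers is \emph{multiplicative} if it is the product over $p$ of its values at their $p$-parts. We fix a sufficiently small $\eps>0$. Implied constants may depend on $k$ and $\eps$, except that those in exponents $O(\eps)$ and $O(\eps^2)$ are absolute.

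The shifts are $\z=(z_1,\dots,z_6)=(\al,\bb)$, where $\al=(\alpha_1,\alpha_2,\alpha_3)$ and $\bb=(\beta_1,\beta_2,\beta_3)$. Adding a scalar to a triple means adding it to each entry. The shifted moment is the entire function
\[
\mathcal M_6(q;\z)=\frac2{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=-1}}\ \sumh_{f\in\mathcal H_\chi}\int_{-\infty}^\infty\prod_{j=1}^3\Lambda(f,\tfrac12+\alpha_j+it)\Lambda(\bar f,\tfrac12-\beta_j-it)\,dt.
\]
By \eqref{eq:FE} the integrand equals $\omega_f^{-3}\prod_{j=1}^6\Lambda(f,\frac12+z_j+it)$. Therefore
\begin{equation}\label{eq:sym}
\mathcal M_6(q;\z)\ \text{is symmetric in}\ z_1,\dots,z_6.
\end{equation}
Put $\delta(\z)=\frac12\sum_j(\alpha_j-\beta_j)$ and $G_{\al}(w)=\prod_j\Gamma(\frac k2+\alpha_j+w)$, and define
\[
\mathcal G(\z)=\int_{-\infty}^\infty G_{\al}(it)G_{-\bb}(-it)\,dt,\qquad
\mathcal C(\z)=\mathcal G(\z)\,\frac{\prod_{i,j=1}^3\zeta(1+\alpha_i-\beta_j)}{\zeta(3+2\delta(\z))}.
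\]
The letter $I$ runs over the twenty three-element subsets of $\{1,\dots,6\}$. Let $\z_I$ be the rearrangement of $\z$ which lists first the $z_i$ with $i\in I$ and then the others. The predicted main term is
\[
\mathcal P(q;\z)=\sum_IQ^{\delta(\z_I)}\mathcal C(\z_I).
\]

Let $S_\lambda$ be the Schur polynomial of a partition $\lambda$, and define a multiplicative function by
\[
A_{\al}(p^r,p^u)=S_{(r+u,r,0)}(p^{-\alpha_1},p^{-\alpha_2},p^{-\alpha_3}).
\]
These are the coefficients of an Eisenstein series on $GL(3)$; see \cite{Bu}. The polynomial is a sum of at most $(r+u+1)^3$ monomials of degree $2r+u$. So $A_{\al}(\ell,n)\ll(\ell n)^{O(\eps^2)}$ when all $|\alpha_j|\le6\eps^2$. We record three standard lemmas.

\begin{lem}\label{lem:cauchy}
For $f\in\mathcal H_\chi$, in the regions of absolute convergence,
\begin{align}
\sum_{\ell,n\ge1}\frac{A_{\al}(\ell,n)\chi(\ell)\lambda_f(n)}{(\ell^2n)^s}&=\prod_{j=1}^3L(f,s+\alpha_j),\label{eq:cube}\\
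\sum_{\ell,n\ge1}\frac{A_{\al}(\ell,n)A_{-\bb}(\ell,n)}{(\ell^2n)^s}&=\frac{\prod_{i,j=1}^3\zeta(s+\alpha_i-\beta_j)}{\zeta(3s+2\delta(\z))}.\label{eq:RS}
\end{align}
\end{lem}

\begin{proof}
We use Cauchy's identity $\sum_\lambda S_\lambda(x)S_\lambda(y)=\prod_{i,j}(1-x_iy_j)^{-1}$ \cite[I.4]{Mac} with $x_i=p^{-\alpha_i}$. For \eqref{eq:cube}, take $y=p^{-s}(\xi_1,\xi_2)$, where $\xi_1+\xi_2=\lambda_f(p)$ and $\xi_1\xi_2=\chi(p)$. Only the partitions $(r+u,r)$ occur, and $S_{(r+u,r)}(\xi_1,\xi_2)=\chi(p^r)\lambda_f(p^u)$. For \eqref{eq:RS}, take $y_j=p^{\beta_j-s}$. Adding $(1,1,1)$ to $\lambda$ multiplies its term by $p^{-3s-2\delta(\z)}$. So the terms with $\lambda_3=0$ add up to $1-p^{-3s-2\delta(\z)}$ times the whole sum.
\end{proof}

\begin{lem}\label{lem:petersson}
The average
\[
\Delta(\ell_1,n_1;\ell_2,n_2)=\frac2{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=-1}}\chi(\ell_1)\overline{\chi(\ell_2)}\ \sumh_{f\in\mathcal H_\chi}\lambda_f(n_1)\overline{\lambda_f(n_2)}
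\]
vanishes if $q\mid\ell_1\ell_2$. Otherwise it equals
\begin{multline*}
\mathbf 1_{n_1=n_2}\big(\mathbf 1_{\ell_1\equiv\ell_2\bmod q}-\mathbf 1_{\ell_1\equiv-\ell_2\bmod q}\big)\\
+\sum_\pm\sum_{c\ge1}\frac{2\pi i^{\mp k}}{cq}J_{k-1}\Big(\frac{4\pi\sqrt{n_1n_2}}{cq}\Big)\sumstar_{\substack{a\bmod cq\\ a\ell_1\equiv\ell_2\bmod q}}e\Big(\pm\frac{\bar an_1+an_2}{cq}\Big),
\end{multline*}
where $a\bar a\equiv1\bmod cq$.
\end{lem}

\begin{proof}
Petersson's formula \cite[Chapter 14]{IK} states that the sum over $f$ is
\[
\mathbf 1_{n_1=n_2}+\sum_{c\ge1}\frac{2\pi i^{-k}}{cq}J_{k-1}\Big(\frac{4\pi\sqrt{n_1n_2}}{cq}\Big)\sumstar_{a\bmod cq}\chi(a)e\Big(\frac{\bar an_1+an_2}{cq}\Big).
\]
The average of $\chi(x)$ over odd $\chi$ is $\pm1$ if $x\equiv\pm1\bmod q$, and is zero otherwise. In the terms with $a\ell_1\equiv-\ell_2$, replace $a$ by $-a$ and use $-i^{-k}=i^k$.
\end{proof}

\begin{lem}[cf. {\cite[\S2.5]{CFKRS}}]\label{lem:holo}
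Let $F(\al,\bb)$ be holomorphic for $\max_j|z_j|<r$ and symmetric in each triple. Then $\sum_IF(\z_I)\prod_{i\in I,\,j\notin I}(z_i-z_j)^{-1}$ extends holomorphically to this polydisc. In particular, $\mathcal P(q;\z)$ is holomorphic for $\max_j|z_j|<1/10$.
\end{lem}

\begin{proof}
The sum is symmetric in $\z$. Its product with $\prod_{i<j}(z_j-z_i)$ is holomorphic and alternating, and is therefore divisible by $\prod_{i<j}(z_j-z_i)$.
\end{proof}

We can now state the main result.

\begin{thm}[Chandee and Li]\label{thm:main}
Fix an odd integer $k\ge5$. For large primes $q$, shifts $\alpha_j,\beta_j\ll1/\log q$ and any $\eps>0$,
\[
\mathcal M_6(q;\z)=\mathcal P(q;\z)+O(q^{-1/4+\eps}).
\]
\end{thm}

Small shifts will be reached by the maximum principle. In Sections \ref{sec:afe}--\ref{sec:error} we take $\z$ in the compact, permutation invariant set
\[
\Omega=\{\z:\ |z_j|\le6\eps^2\text{ for all }j,\quad |z_i-z_j|\ge\eps^2\text{ for }i\ne j\}.
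\]
This set does not depend on $q$, and all estimates are uniform on it.

\section{Approximate functional equation}\label{sec:afe}

Put $N=Q^{3/2}$ and $H(s)=\prod_{i,j=1}^3\big(1-s^2/(\alpha_i-\beta_j)^2\big)$. Define
\begin{equation}\label{eq:V}
V(x,y)=\frac1{2\pi i}\int_{(4)}\int_{-\infty}^\infty\frac{G_{\al}(\frac s2+it)\,G_{-\bb}(\frac s2-it)}{x^{s/2+it}\,y^{s/2-it}}\,dt\,H(s)\frac{ds}s
\end{equation}
and
\begin{equation}\label{eq:half}
\mathscr M(\al,\bb)=\sum_{\ell_1,n_1,\ell_2,n_2\ge1}\frac{A_{\al}(\ell_1,n_1)A_{-\bb}(\ell_2,n_2)}{\ell_1\ell_2\sqrt{n_1n_2}}\,V\Big(\frac{\ell_1^2n_1}N,\frac{\ell_2^2n_2}N\Big)\Delta(\ell_1,n_1;\ell_2,n_2).
\end{equation}

\begin{lem}\label{lem:afe}
We have $\mathcal M_6(q;\z)=Q^{\delta(\z)}\mathscr M(\al,\bb)+Q^{-\delta(\z)}\mathscr M(\bb,\al)$.
\end{lem}

\begin{proof}
By \eqref{eq:cube} and absolute convergence,
\[
Q^{\delta(\z)}\mathscr M(\al,\bb)=\frac1{2\pi i}\int_{(4)}\mathcal M_6(q;\al+\tfrac s2,\bb-\tfrac s2)H(s)\frac{ds}s.
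\]
The integrand decays exponentially in vertical strips, by Stirling's formula and the polynomial growth of $L(f,s)$. Move the line to $\tRe s=-4$, collecting the residue $\mathcal M_6(q;\z)$ at $s=0$. In the new integral replace $s$ by $-s$. By \eqref{eq:sym} it becomes $-Q^{-\delta(\z)}\mathscr M(\bb,\al)$, since $H$ is even and is unchanged when $\al$ and $\bb$ are interchanged.
\end{proof}

The integral over $t$ makes $V$ decay in each variable separately.

\begin{lem}\label{lem:V}
The function $V$ is holomorphic for $|\arg x|,|\arg y|<\pi$. For fixed $B_1,B_2>0$ and $j_1,j_2\ge0$, and for $|\arg x|,|\arg y|\le\pi/2$,
\[
(x\partial_x)^{j_1}(y\partial_y)^{j_2}V(x,y)\ll|x|^{-B_1}|y|^{-B_2}.
\]
\end{lem}

\begin{proof}
In the variables $w_1=\frac s2+it$ and $w_2=\frac s2-it$,
\[
V(x,y)=\frac{2\pi}{(2\pi i)^2}\int_{(2)}\int_{(2)}G_{\al}(w_1)G_{-\bb}(w_2)\frac{H(w_1+w_2)}{w_1+w_2}\,x^{-w_1}y^{-w_2}\,dw_1\,dw_2.
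\]
Up to powers of $|w|$, each factor $G(w)$ decays like $e^{-3\pi|\tIm w|/2}$. So we may move the lines to $\tRe w_j=B_j$, crossing no pole, and differentiate under the integral.
\end{proof}

\section{Setup for the proof of Theorem \ref{thm:main} and diagonal terms}\label{sec:diag}

Insert Lemma \ref{lem:petersson} in \eqref{eq:half} and write $\mathscr M(\al,\bb)=\mathscr D+\mathscr K$. Here $\mathscr D$ comes from the term containing $\mathbf 1_{n_1=n_2}$, and $\mathscr K$ from the sum over $c$. All sums converge absolutely, by Lemma \ref{lem:V} and the bound $J_{k-1}(x)\ll x^4$.

\begin{lem}\label{lem:diag}
We have $\mathscr D=\mathcal C(\z)+O(q^{-3/4})$.
\end{lem}

\begin{proof}
If $\ell_j\ge q/2$, then $\ell_j^2/N\gg q^{1/2}$. By Lemma \ref{lem:V}, such terms may be removed or restored at a cost of $O(q^{-1})$. When $\ell_1,\ell_2<q/2$, the congruence $\ell_1\equiv\ell_2$ means $\ell_1=\ell_2$, and $\ell_1\equiv-\ell_2$ is impossible. Thus \eqref{eq:V} and \eqref{eq:RS} give
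\[
\mathscr D=\frac1{2\pi i}\int_{(4)}\mathcal C(\al+\tfrac s2,\bb-\tfrac s2)N^sH(s)\frac{ds}s+O(q^{-1}).
\]
Move the line to $\tRe s=-1/2$. The factor $1/\zeta(3+3s+2\delta(\z))$ stays bounded, and $H$ cancels the poles of the other nine zeta functions. So the only residue is $\mathcal C(\z)$, and the new integral is $O(N^{-1/2})$.
\end{proof}

\section{Setup for the off-diagonal terms}\label{sec:off}

\subsection{Treatment of the exponential sum}
Call $(\ell_1,\ell_2,c,a)$ \emph{admissible} if $\ell_1,\ell_2,c\ge1$, $q\nmid\ell_1\ell_2$, and $a$ is a reduced class modulo $cq$ with $a\ell_1\equiv\ell_2\bmod q$. For such a tuple put $u_j=\ell_j/(\ell_1,\ell_2)$, and define $\theta_1,\theta_2\in\mathbb Q/\mathbb Z$ by
\[
\frac{\bar a}{cq}=\theta_1+\frac{\ell_1}{\ell_2cq},\qquad\frac a{cq}=\theta_2+\frac{\ell_2}{\ell_1cq}.
\]
For fixed $\ell_1,\ell_2,c$, each of $\theta_1$ and $\theta_2$ determines $a$.

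\begin{lem}\label{lem:denom}
Let $h=\gcd\big((au_1-u_2)/q,\,c\big)$. In lowest terms, $\theta_1$ and $\theta_2$ have denominators
\[
\eta_1=u_2c/h\qquad\text{and}\qquad\eta_2=u_1c/h.
\]
In particular $\ell_1\eta_1=\ell_2\eta_2$.
\end{lem}

\begin{proof}
The numbers $v_1=(\bar au_2-u_1)/q$ and $v_2=(au_1-u_2)/q$ are integers, and $\theta_1=v_1/(u_2c)$, $\theta_2=v_2/(u_1c)$. Since $(u_1,u_2)=1$, we have $(v_1,u_2)=(v_2,u_1)=1$. Finally $av_1\equiv-v_2\bmod c$, so $(v_1,c)=(v_2,c)=h$.
\end{proof}

\subsection{The Bessel kernel}
Define
\[
K^\pm(x,y)=i^{\mp k}e^{\pm i(x+y)}\frac{J_{k-1}(2\sqrt{xy})}{\sqrt{xy}},\qquad P=\frac{2\pi N}q=\frac{\sqrt Q}{2\pi}.
\]
For an admissible tuple we always write $m=\ell_1\ell_2c$ and $T=P/m$. Let $x=\ell_1^2n_1/N$ and $y=\ell_2^2n_2/N$. Then $Tx=2\pi n_1\ell_1/(\ell_2cq)$ and $Ty=2\pi n_2\ell_2/(\ell_1cq)$, so
\begin{equation}\label{eq:K}
\mathscr K=\sum_{\text{adm.}}\sum_\pm\frac{\ell_1\ell_2T^2}{N^2}\sum_{n_1,n_2\ge1}A_{\al}(\ell_1,n_1)A_{-\bb}(\ell_2,n_2)\,e\big(\pm(n_1\theta_1+n_2\theta_2)\big)K^\pm(Tx,Ty)V(x,y).
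\end{equation}

\begin{lem}\label{lem:bessel}
Let $x,y>0$, $w=\sqrt{xy}$ and $U=x+y$. For fixed $j_1,j_2\ge0$,
\begin{equation}\label{eq:K0}
(x\partial_x)^{j_1}(y\partial_y)^{j_2}K^\pm(x,y)\ll(1+w+x)^{j_1}(1+w+y)^{j_2}\,w^3(1+w)^{-9/2}.
\end{equation}
For $j_1,j_2\le2$ we have the homogeneous bounds
\begin{equation}\label{eq:K1}
(x\partial_x)^{j_1}(y\partial_y)^{j_2}K^\pm(x,y)\ll wU^2,\qquad(y\partial_y)^{j_2}K^\pm(x,y)\ll w^{1/2}U/x.
\end{equation}
\end{lem}

\begin{proof}
We have $(w\partial_w)^j\big(J_{k-1}(2w)/w\big)\ll w^3(1+w)^{j-9/2}$. For $w\le1$ this follows from the power series, since $k\ge5$. For $w\ge1$ it follows from $J_\nu(2w)\ll_\nu w^{-1/2}$ and $2J_\nu'=J_{\nu-1}-J_{\nu+1}$. Leibniz's rule now gives \eqref{eq:K0}.

Since $w\le U$,
\[
(1+w+x)(1+w+y)\ll(1+w)(1+U)\le(1+w)^2U/w,
\]
which yields the first bound in \eqref{eq:K1}. The second follows from
\[
x(1+w+y)^2\ll x(1+w)^2+yw^2\le U(1+w)^2.\qedhere
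\]
\end{proof}

\section{Applying Mellin inversion}\label{sec:mellin}

For $\ell\ge1$, $\theta\in\mathbb Q/\mathbb Z$ and $\tRe s\ge2$, let
\[
D_{\al}(s;\ell,\theta)=\sum_{n\ge1}\frac{A_{\al}(\ell,n)e(n\theta)}{(\ell^2n)^s}.
\]

\begin{lem}\label{lem:D}
Let $(b,\eta)=1$. Then $D_{\al}(s;\ell,b/\eta)$ continues meromorphically to $\mathbb C$, with polynomial growth in vertical strips, and has the following properties.

\textup{(i)} It has at most simple poles, at the points $s=1-\alpha_i$. The residue at $1-\alpha_i$ is $\rho_{\al,i}(\ell,\eta)\prod_{j\ne i}\zeta(1-\alpha_i+\alpha_j)$, where $\rho_{\al,i}$ is multiplicative, does not depend on $b$, and satisfies
\begin{equation}\label{eq:rho}
\rho_{\al,i}(\ell,\eta)\ll(\ell^2\eta)^{-1+O(\eps^2)},\qquad\rho_{\al,i}(1,p)=1-\prod_{j\ne i}(1-p^{-1+\alpha_i-\alpha_j}).
\end{equation}

\textup{(ii)} On the line $\tRe s=\eps$, uniformly in $\ell$,
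\begin{equation}\label{eq:mean}
\sumstar_{b\bmod\eta}|D_{\al}(s;\ell,b/\eta)|^2\ll\eta^{4-2\eps}|s|^{3-2\eps}.
\end{equation}
\end{lem}

\begin{proof}
Sort $n$ by $d=(n,\eta)$, write $\eta=dg$, and expand the additive character in Dirichlet characters modulo $g$. With the Gauss sums $\tau(\psi)=\sum_{x\bmod g}\psi(x)e(x/g)$, this gives
\begin{equation}\label{eq:chars}
D_{\al}(s;\ell,b/\eta)=\sum_{dg=\eta}\frac1{\phi(g)}\sum_{\psi\bmod g}\tau(\bar\psi)\psi(b)X_{d,\psi},\qquad X_{d,\psi}=\sum_{n\ge1}\frac{A_{\al}(\ell,dn)\psi(n)}{(\ell^2dn)^s}.
\end{equation}
For $p^r\,\|\,\ell$ and $p^v\,\|\,d$, set
\[
F_p(Y)=\prod_{j=1}^3(1-p^{-\alpha_j}Y)\sum_{u\ge0}A_{\al}(p^r,p^{v+u})Y^u.
\]
The formula $S_\lambda(x)=\det(x_j^{\lambda_i+3-i})/\det(x_j^{3-i})$ expresses $S_{(r+v+u,r,0)}(x)$ as a combination of $x_1^u,x_2^u,x_3^u$ with coefficients independent of $u$. Hence $F_p$ is a polynomial of degree at most two. It equals $1$ if $r=v=0$, and otherwise its coefficients are $\ll p^{(r+v)O(\eps^2)}$. Therefore
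\begin{equation}\label{eq:X}
X_{d,\psi}=(\ell^2d)^{-s}\prod_{j=1}^3L(s+\alpha_j,\psi)\prod_{p\mid\ell d}F_p(\psi(p)p^{-s}),
\end{equation}
and the last product is $\ll(\ell d)^{O(\eps^2)}$ for $\tRe s\ge0$. This proves the continuation and the polynomial growth.

Poles come only from the principal characters $\psi_0\bmod g$, for which $\tau(\psi_0)=\mu(g)$. These contribute $R(s;\ell,\eta)\prod_j\zeta(s+\alpha_j)$ to \eqref{eq:chars}, where
\[
R(s;\ell,\eta)=\sum_{dg=\eta}\frac{\mu(g)}{\phi(g)(\ell^2d)^s}\prod_{p\mid g}\prod_{j=1}^3(1-p^{-s-\alpha_j})\prod_{p\mid\ell d}F_p(\psi_0(p)p^{-s}).
\]
So $\rho_{\al,i}(\ell,\eta)=R(1-\alpha_i;\ell,\eta)$. This is multiplicative, and estimating each term gives the bound in \eqref{eq:rho}. With $\Pi=\prod_j(1-p^{-s-\alpha_j})$, the terms $g=1$ and $g=p$ of $R(s;1,p)$ are $1-\Pi$ and $-\Pi/(p-1)$. Their sum at $s=1-\alpha_i$ is the value stated in \eqref{eq:rho}.

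For (ii) we use the convexity bound $L(\sigma+it,\psi)\ll(g(1+|t|))^{(1-\sigma)/2+\eps^2}$, valid for all $\psi\bmod g$ and $0\le\sigma\le1/2$ \cite[Chapter 5]{IK}. By \eqref{eq:X} it gives $X_{d,\psi}\ll(\eta|s|)^{3/2-5\eps/4}$ on $\tRe s=\eps$. By orthogonality, the term of \eqref{eq:chars} belonging to a given $d$ has mean square over $b$ equal to
\[
\frac1{\phi(g)^2}\sum_{\psi\bmod g}|\tau(\bar\psi)X_{d,\psi}|^2\le\max_\psi|X_{d,\psi}|^2,
\]
because $\sum_\psi|\tau(\psi)|^2=\phi(g)^2$. There are $O(\eta^{\eps/4})$ values of $d$, and \eqref{eq:mean} follows.
\end{proof}

For $T>0$ define
\[
\Phi_T^\pm(s_1,s_2)=T^2\int_0^\infty\!\!\int_0^\infty K^\pm(Tx,Ty)V(x,y)x^{s_1}y^{s_2}\,\frac{dx}x\frac{dy}y.
\]
By Lemma \ref{lem:V}, \eqref{eq:K0} and integration by parts, this is holomorphic for $\tRe s_1,\tRe s_2>0$ and decays faster than any power in vertical strips. Mellin inversion turns \eqref{eq:K} into
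\[
\mathscr K=\sum_{\text{adm.}}\sum_\pm\frac{\ell_1\ell_2}{(2\pi i)^2}\int_{(2)}\int_{(2)}\Phi_T^\pm(s_1,s_2)D_{\al}(s_1;\ell_1,\pm\theta_1)D_{-\bb}(s_2;\ell_2,\pm\theta_2)N^{s_1+s_2-2}\,ds_1\,ds_2.
\]
In each term move both lines to real part $\eps$. We obtain nine double residues, six single integrals and one double integral. Accordingly
\begin{equation}\label{eq:split}
\mathscr K=\sum_{i,j=1}^3\mathscr R_{ij}+\mathscr E,
\end{equation}
where $\mathscr R_{ij}$ collects the residues at $(s_1,s_2)=(1-\alpha_i,1+\beta_j)$, and $\mathscr E$ collects the integrals. The next two sections show that these sums converge absolutely and prove the following.

\begin{prop}\label{prop:main}
There are numbers $\kappa_{ij}(\z)$, independent of $q$, such that
\[
\mathscr R_{ij}=\kappa_{ij}(\z)Q^{\beta_j-\alpha_i}+O(q^{-1/4+O(\eps)}).
\]
\end{prop}

\begin{prop}\label{prop:error}
We have $\mathscr E\ll q^{-1/4+O(\eps)}$.
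\end{prop}

\section{Proof of Proposition \ref{prop:main}}\label{sec:main}

After relabelling we may take $i=j=1$. Put $\gamma=\alpha_1-\beta_1$, $\rho=\rho_{\al,1}$ and $\rho'=\rho_{-\bb,1}$. By Lemma \ref{lem:D},
\begin{equation}\label{eq:R}
\mathscr R_{11}=ZN^{-\gamma}\sum_{m\ge1}b_q(m)\Psi(P/m),
\end{equation}
where $Z=\prod_{j=2}^3\zeta(1-\alpha_1+\alpha_j)\zeta(1+\beta_1-\beta_j)\ll1$ and
\[
b_q(m)=\sum_{\substack{\text{adm.}\\ \ell_1\ell_2c=m}}\ell_1\ell_2\,\rho(\ell_1,\eta_1)\rho'(\ell_2,\eta_2),\qquad\Psi(T)=\sum_\pm\Phi_T^\pm(1-\alpha_1,1+\beta_1).
\]

\subsection{Preliminary lemmas}
Let $\mathcal G^*(s)$ be the value of $\mathcal G$ at the point obtained from $(\al+\frac s2,\bb-\frac s2)$ by interchanging the entries $\alpha_1+\frac s2$ and $\beta_1-\frac s2$. Since $k\ge5$, it is holomorphic in the strip $|\tRe s|\le4$, and it decays exponentially there.

\begin{lem}\label{lem:psi}
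For $T>0$,
\[
\Psi(T)=\frac1{2\pi i}\int_{(4)}2\cos\Big(\frac{\pi(s+\gamma)}2\Big)\Gamma(s+\gamma)\,\mathcal G^*(s)\,T^{s+\gamma}H(s)\frac{ds}s.
\]
In particular $\Psi(T)\ll T^{4+\tRe\gamma}$.
\end{lem}

\begin{proof}
After rescaling,
\[
\Phi_T^\pm(1-\alpha_1,1+\beta_1)=T^\gamma\int_0^\infty\!\!\int_0^\infty K^\pm(x,y)V(x/T,y/T)\,x^{-\alpha_1}y^{\beta_1}\,dx\,dy.
\]
Put $y=\lambda x$, and for fixed $\lambda>0$ rotate the path of $x$ to the ray $\pm i(0,\infty)$. We have $J_{k-1}(z)\ll|z|^{k-1}e^{|\tIm z|}$ \cite[\S3.31]{Wa} and $2\sqrt\lambda\le1+\lambda$. Hence $e^{\pm i(1+\lambda)x}J_{k-1}(2\sqrt\lambda\,x)\ll_\lambda|x|^{k-1}$ in the quadrant swept out, and Lemma \ref{lem:V} justifies the rotation. As $J_{k-1}(\pm iz)=i^{\pm(k-1)}I_{k-1}(z)$, the result is
\begin{equation}\label{eq:rot}
T^\gamma e^{\mp i\pi\gamma/2}\int_0^\infty\!\!\int_0^\infty e^{-x-y}I_{k-1}(2\sqrt{xy})\,V\Big(\frac{\pm ix}T,\frac{\pm iy}T\Big)x^{-1/2-\alpha_1}y^{-1/2+\beta_1}\,dx\,dy.
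\end{equation}
Suppose that $\tRe v_1,\tRe v_2>0$ and $\tRe(v_1+v_2)<k$. The power series of $I_{k-1}$ and Gauss's evaluation of ${}_2F_1(v_1,v_2;k;1)$ \cite[\S14.11]{WW} give
\begin{align*}
\int_0^\infty\!\!\int_0^\infty e^{-x-y}\frac{I_{k-1}(2\sqrt{xy})}{(xy)^{(k+1)/2}}\,x^{v_1}y^{v_2}\,dx\,dy
&=\sum_{n\ge0}\frac{\Gamma(v_1+n)\Gamma(v_2+n)}{n!\,\Gamma(k+n)}\\
&=\frac{\Gamma(v_1)\Gamma(v_2)\Gamma(k-v_1-v_2)}{\Gamma(k-v_1)\Gamma(k-v_2)}.
\end{align*}
The convergence is absolute, since everything is positive for real $v_1,v_2$. We may therefore insert \eqref{eq:V} in \eqref{eq:rot} and integrate first over $x$ and $y$, with
\[
v_1=\tfrac k2-\alpha_1-\tfrac s2-it,\qquad v_2=\tfrac k2+\beta_1-\tfrac s2+it.
\]
Here $k-v_1-v_2=s+\gamma$. The denominator cancels the first gamma factors of $G_{\al}(\frac s2+it)$ and $G_{-\bb}(\frac s2-it)$, and $\Gamma(v_2)$ and $\Gamma(v_1)$ take their places. So the integral over $t$ is $\Gamma(s+\gamma)\mathcal G^*(s)$. The arguments of $V$ supply a further factor $T^se^{\mp i\pi s/2}$, and adding the two signs proves the lemma.
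\end{proof}

We next introduce a version of $b_q$ which does not involve $q$. Given any $\ell_1,\ell_2\ge1$, keep the notation $u_j=\ell_j/(\ell_1,\ell_2)$. Let $\nu(d,h)$ be the number of reduced classes $a\bmod dh$ with $(au_1-u_2,dh)=h$, and put
\[
b(m)=\sum_{\ell_1\ell_2dh=m}\ell_1\ell_2\,\nu(d,h)\,\rho(\ell_1,u_2d)\rho'(\ell_2,u_1d).
\]
If $q\nmid m$, the admissible classes modulo $cq$ correspond bijectively to the reduced classes modulo $c$. In this case $b_q(m)=b(m)$, by Lemma \ref{lem:denom} with $c=dh$. For every $m$ there are at most $c$ classes $a$ for each triple $(\ell_1,\ell_2,c)$, so \eqref{eq:rho} gives $b_q(m),b(m)\ll m^{1+\eps}$.

\begin{lem}\label{lem:euler}
There is a function $E(s)$, independent of $q$, holomorphic and $O(1)$ for $\tRe s\ge-\frac12+\eps$, such that for $\tRe s\ge4$
\[
\sum_{m\ge1}\frac{b(m)}{m^{s+\gamma}}=\zeta(s+\gamma)E(s)\prod_{i,j=2}^3\zeta(1+s+\alpha_i-\beta_j).
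\]
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $\nu$ is a product of local counts. The count at $p$ depends only on the $p$-parts of $u_1,u_2,d,h$. Indeed, if $p\nmid u_1u_2$ we may replace $a$ by $au_2\bar u_1$, while if $p\mid u_1u_2$ then $p\nmid au_1-u_2$ for every $a$ prime to $p$. Hence $b$ is multiplicative.

Now let $\ell_1,\ell_2,d,h$ be powers of $p$. If $u_1u_2>1$, then $\nu(d,1)=\phi(d)$, and $\nu(d,h)=0$ for $h>1$. If $u_1u_2=1$, then
\[
\nu(1,1)=1,\qquad\nu(d,1)=d(1-2/p)\quad(d>1),\qquad\nu(d,h)=\phi(d)\quad(h>1).
\]
In both cases $\nu(d,h)=\nu(d,p)$ for all $h>1$. So, with $w=s+\gamma$, the Euler factor $B_p$ of our series satisfies
\[
(1-p^{-w})B_p=\sum_{\ell_1,\ell_2,d\mid p^\infty}\frac{\ell_1\ell_2\,\rho(\ell_1,u_2d)\rho'(\ell_2,u_1d)}{(\ell_1\ell_2d)^w}\Big(\nu(d,1)+\frac{\nu(d,p)-\nu(d,1)}{p^w}\Big).
\]
Also $\nu(d,1)\le d$ and $|\nu(d,p)-\nu(d,1)|\le u_1u_2d/p$. For $\tRe s\ge-\frac12+\eps$, it follows from \eqref{eq:rho} that the general term is
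\[
\ll(\ell_1\ell_2d)^{-(1+\eps)/2}\Big(\frac1{u_1u_2}+p^{-(1+\eps)/2}\Big).
\]
The terms with $\ell_1\ell_2d\ge p^2$ therefore contribute $O(p^{-1-\eps})$. So do the two terms with $\ell_1\ell_2=p$ and $d=1$, for which $u_1u_2=p$. The term $\ell_1=\ell_2=d=1$ equals $1$. By \eqref{eq:rho}, the remaining term is
\[
\rho(1,p)\rho'(1,p)\,p^{-w}(p-2+p^{-w})=\sum_{i,j=2}^3p^{-1-s-\alpha_i+\beta_j}+O(p^{-1-\eps}).
\]
Thus $(1-p^{-w})B_p\prod_{i,j=2}^3(1-p^{-1-s-\alpha_i+\beta_j})=1+O(p^{-1-\eps})$. Take $E(s)$ to be the product of these factors over all $p$.
\end{proof}

\subsection{Computing $\mathscr R_{11}$}
Replacing $b_q$ by $b$ in \eqref{eq:R} costs
\[
\ll q^{O(\eps)}\sum_{q\mid m}m^{1+\eps}(P/m)^{4+\tRe\gamma}\ll q^{-1+O(\eps)}.
\]
Now apply Lemmas \ref{lem:psi} and \ref{lem:euler}, and the functional equation $2\cos(\frac{\pi w}2)\Gamma(w)\zeta(w)=(2\pi)^w\zeta(1-w)$. Since $N^{-\gamma}(2\pi P)^{s+\gamma}=Q^{s/2-\gamma}$, we find that up to this error $\mathscr R_{11}$ equals
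\[
\frac{ZQ^{-\gamma}}{2\pi i}\int_{(4)}\zeta(1-s-\gamma)\prod_{i,j=2}^3\zeta(1+s+\alpha_i-\beta_j)\,E(s)\,\mathcal G^*(s)\,Q^{s/2}H(s)\frac{ds}s.
\]
The integrand depends on $q$ only through $Q^{s/2}$, and $H$ cancels the poles of the five zeta functions. Move the line to $\tRe s=-\frac12+\eps$. The pole at $s=0$ contributes $Q^{-\gamma}$ times a number independent of $q$, and the new integral contributes $O(q^{-1/4+O(\eps)})$. This proves Proposition \ref{prop:main}. \qed

\section{Proof of Proposition \ref{prop:error}}\label{sec:error}

\begin{lem}\label{lem:planch}
Uniformly for $T>0$,
\begin{align}
\int_{(\eps)}\int_{(\eps)}|\Phi_T^\pm(s_1,s_2)|\,|s_1s_2|^{3/2-\eps}\,|ds_1|\,|ds_2|&\ll T^5,\label{eq:P2}\\
\int_{(\eps)}|\Phi_T^\pm(1-\alpha_i,s_2)|\,|s_2|^{3/2-\eps}\,|ds_2|&\ll T^{5/2}.\label{eq:P1}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lem:V}, each $(x\partial_x)^{j_1}(y\partial_y)^{j_2}V$ is $\ll W(x)W(y)$, where $W(x)=\min(x^{-1/8},x^{-4})$. The function $\Phi_T^\pm$ is the Mellin transform of $F(x,y)=T^2K^\pm(Tx,Ty)V(x,y)$. By \eqref{eq:K1},
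\begin{align*}
(x\partial_x)^2(y\partial_y)^2F&\ll T^5(xy)^{1/2}(x+y)^2W(x)W(y),\\
x\,(y\partial_y)^2F&\ll T^{5/2}(xy)^{1/4}(x+y)W(x)W(y).
\end{align*}
As $\int_{(\eps)}|s|^{-1-2\eps}|ds|$ converges, Cauchy's inequality bounds the left side of \eqref{eq:P2} by a constant times the $L^2$ norm of $s_1^2s_2^2\Phi_T^\pm$. By Plancherel's theorem this is
\[
\ll\big\|(xy)^\eps(x\partial_x)^2(y\partial_y)^2F\big\|_{L^2(dx\,dy/xy)}\ll T^5.
\]
The same argument in the variable $y$ alone bounds the left side of \eqref{eq:P1} by
\[
\ll\int_0^\infty x^{1-\tRe\alpha_i}\big\|y^\eps(y\partial_y)^2F\big\|_{L^2(dy/y)}\frac{dx}x\ll T^{5/2}.\qedhere
\]
\end{proof}

Group the admissible tuples by the values of $\ell_1,\ell_2,c$ and of the divisor $h$ of $c$ in Lemma \ref{lem:denom}. There are $O(m^{\eps^2})$ groups with $\ell_1\ell_2c=m$. Within a group, $T$, $\eta_1$ and $\eta_2$ are fixed, and each $\theta_j$ runs through distinct reduced fractions with denominator $\eta_j$.

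Consider first the double integrals. By Cauchy's inequality and \eqref{eq:mean}, the sum of $|D_{\al}D_{-\bb}|$ over a group is $\ll(\eta_1\eta_2)^{2-\eps}|s_1s_2|^{3/2-\eps}$. Since $\eta_1\eta_2\le\ell_1\ell_2c^2$, we have $\ell_1\ell_2(\eta_1\eta_2)^{2-\eps}\le m^{4-2\eps}$. By \eqref{eq:P2}, the double integrals contribute
\[
\ll N^{-2+2\eps}\sum_{m\ge1}m^{4-2\eps+\eps^2}(P/m)^5\ll N^{-2+2\eps}P^5\ll q^{-1/2+O(\eps)}.
\]

Consider next the single integrals in which the residue is taken at $s_1=1-\alpha_i$. By Cauchy's inequality and \eqref{eq:mean}, the sum of $|D_{-\bb}|$ over a group is $\ll\eta_2^{5/2-\eps}|s_2|^{3/2-\eps}$. By \eqref{eq:rho} and the relation $\ell_1\eta_1=\ell_2\eta_2$,
\[
\ell_1\ell_2\,\rho_{\al,i}(\ell_1,\eta_1)\ll m^{O(\eps^2)}/\eta_2.
\]
Since $\eta_2\le m$, it follows from \eqref{eq:P1} that these integrals contribute
\[
\ll N^{-1+O(\eps)}\sum_{m\ge1}m^{3/2-\eps+O(\eps^2)}(P/m)^{5/2}\ll N^{-1+O(\eps)}P^{5/2}\ll q^{-1/4+O(\eps)}.
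\]
The kernel $K^\pm$ and the bounds for $V$ are symmetric in $x$ and $y$. So the same argument applies when the residue is taken in $s_2$. This proves Proposition \ref{prop:error}. \qed

\section{Conclusion of the proof of Theorems \ref{thm:main} and \ref{thm:lead}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Interchanging $\alpha_i$ and $\beta_j$ changes $\delta(\z)$ into $\delta(\z)+\beta_j-\alpha_i$. Thus Lemma \ref{lem:diag}, \eqref{eq:split} and Propositions \ref{prop:main} and \ref{prop:error} evaluate $Q^{\delta(\z)}\mathscr M(\al,\bb)$ in terms of the ten powers $Q^{\delta(\z_I)}$ with $|I\cap\{1,2,3\}|\ge2$. The term $Q^{-\delta(\z)}\mathscr M(\bb,\al)$ supplies the other ten. By Lemma \ref{lem:afe}, uniformly for $\z\in\Omega$,
\begin{equation}\label{eq:shape}
\mathcal M_6(q;\z)=\sum_I\kappa_I(\z)Q^{\delta(\z_I)}+O(q^{-1/4+O(\eps)}),\qquad\kappa_{\{1,2,3\}}(\z)=\mathcal C(\z),
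\end{equation}
where no $\kappa_I(\z)$ depends on $q$.

The torus $\mathbb T=\{\z:|z_j|=j\eps^2\text{ for }1\le j\le6\}$ lies in $\Omega$. The twenty numbers $\tRe\delta(\z_I)$ are distinct on a dense subset of $\mathbb T$, since their differences are nonzero real analytic functions on $\mathbb T$. Fix a point $\z$ of this subset and a set $I'$.

By \eqref{eq:sym}, applying \eqref{eq:shape} at the point $\z_{I'}\in\Omega$ gives a second expansion of the same quantity $\mathcal M_6(q;\z)$. It involves the same twenty powers of $Q$, and in it the coefficient of $Q^{\delta(\z_{I'})}$ is $\mathcal C(\z_{I'})$. Subtracting the two expansions gives
\[
\sum_Id_IQ^{\delta(\z_I)}\ll q^{-1/5},\qquad d_{I'}=\kappa_{I'}(\z)-\mathcal C(\z_{I'}),
\]
with all $d_I$ independent of $q$. Suppose that some $d_I$ is nonzero, and among these choose the one with $\tRe\delta(\z_I)$ largest. Divide by $Q^{\delta(\z_I)}$ and let $q\to\infty$. Since $|\delta(\z_I)|\le18\eps^2$, we get $d_I=0$, a contradiction. Hence $\kappa_{I'}(\z)=\mathcal C(\z_{I'})$ for every $I'$.

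We have shown that
\begin{equation}\label{eq:final}
\mathcal M_6(q;\z)-\mathcal P(q;\z)\ll q^{-1/4+O(\eps)}
\end{equation}
uniformly on a dense subset of $\mathbb T$. The left side is holomorphic by Lemma \ref{lem:holo}. So \eqref{eq:final} holds on all of $\mathbb T$ by continuity, and on the polydisc $|z_j|\le j\eps^2$ by the maximum principle in each variable. For large $q$ this polydisc contains the shifts allowed in the theorem. Since $\eps$ is arbitrarily small, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lead}]
Let $F(\z)=\sum_Ie^{\delta(\z_I)}\prod_{i\in I,\,j\notin I}(z_i-z_j)^{-1}$, which is entire by Lemma \ref{lem:holo}. As $q\to\infty$,
\[
(\log Q)^{-9}\,\mathcal P(q;\z/\log Q)\longrightarrow\frac{\mathcal G(\mathbf 0)}{\zeta(3)}F(\z)
\]
uniformly on the torus $|z_j|=j$, and hence also at $\z=\mathbf 0$. We compute $F(\mathbf 0)$ by a standard determinant identity (compare \cite{BG}). Let $\varphi_1,\dots,\varphi_6$ be the functions
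\[
e^{-z/2},\quad ze^{-z/2},\quad z^2e^{-z/2},\quad e^{z/2},\quad ze^{z/2},\quad z^2e^{z/2}.
\]
Laplace expansion along the first three rows shows that $F(\z)=\det(\varphi_i(z_j))/\prod_{i<j}(z_j-z_i)$. So $F(\mathbf 0)$ is the Wronskian of the $\varphi_i$ at $0$, divided by $0!\,1!\cdots5!=34560$. The Wronskian is a confluent Vandermonde determinant with triple nodes $-\frac12$ and $\frac12$, and equals $(0!\,1!\,2!)^2=4$. Thus $F(\mathbf 0)=1/8640=42/9!$. Since $\mathcal G(\mathbf 0)=\int|\Gamma(\frac k2+it)|^6\,dt$, the result follows from Theorem \ref{thm:main} at $\z=\mathbf 0$.
\end{proof}

\appendix
\section{Comparing the main term with that of Chandee and Li}\label{app}

The main term of \cite[Theorem 2.5]{CL} is $\mathcal P(q;\z)$ with the quotient of zeta functions in $\mathcal C(\z)$ replaced by a factor $\mathcal{AZ}(\frac12;\al,\bb)$. This factor is defined by analytic continuation from
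\[
\mathcal{AZ}(s;\al,\bb)=\sum_{\substack{\ell,n\ge1\\ q\nmid\ell}}\frac{A^*_{\al}(\ell,n)A^*_{-\bb}(\ell,n)}{(\ell^2n)^{2s}}.
\]
Here we have grouped the six summation variables of \cite[\S2]{CL} by putting
\[
A^*_{\al}(\ell,n)=\sum_{a\mid(\ell,n)}\frac{\mu(a)}{a^{\alpha_1+\alpha_2+\alpha_3}}\,\sigma_3\Big(\frac\ell a;\alpha_1+\alpha_2,\alpha_2+\alpha_3,\alpha_3+\alpha_1\Big)\sigma_3\Big(\frac na;\al\Big),
\]
where $\sigma_3(n;\al)=\sum_{n_1n_2n_3=n}n_1^{-\alpha_1}n_2^{-\alpha_2}n_3^{-\alpha_3}$.

Listing the tableaux of shapes $(r,r)$ and $(u)$ shows that the two divisor functions are $A_{\al}(\ell/a,1)$ and $A_{\al}(1,n/a)$. In three variables, Pieri's rule \cite[I.5]{Mac} gives $S_{(r,r,0)}S_{(u,0,0)}=\sum_{j=0}^{\min(r,u)}S_{(r+u-j,r,j)}$. Equivalently,
\[
A_{\al}(\ell,1)A_{\al}(1,n)=\sum_{a\mid(\ell,n)}a^{-\alpha_1-\alpha_2-\alpha_3}A_{\al}(\ell/a,n/a).
\]
M\"obius inversion now gives $A^*_{\al}=A_{\al}$. By \eqref{eq:RS},
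\[
\mathcal{AZ}(\tfrac12;\al,\bb)=\frac{\prod_{i,j}\zeta(1+\alpha_i-\beta_j)}{\zeta(3+2\delta(\z))}\cdot\frac{\sum_{u\ge0}A_{\al}(1,q^u)A_{-\bb}(1,q^u)q^{-u}}{\sum_{r,u\ge0}A_{\al}(q^r,q^u)A_{-\bb}(q^r,q^u)q^{-2r-u}}.
\]
For $\max_j|z_j|<7\eps^2$, the last quotient is holomorphic, symmetric in each triple, and equal to $1+O(q^{-2+O(\eps^2)})$. So the two main terms differ by $O(q^{-1})$ on $\mathbb T$. By Lemma \ref{lem:holo} and the maximum principle, the same holds on the polydisc $|z_j|\le j\eps^2$. Hence Theorem \ref{thm:main} is equivalent to \cite[Theorem 2.5]{CL}.

At zero shifts and $p\ne q$, the Euler factor of $\mathcal{AZ}(\frac12;\al,\bb)$ is $(1-p^{-1})^{-9}(1-p^{-3})$. The quantity called $C_p$ in \cite[(1.4)]{CL} should therefore be $1-p^{-3}$, whereas the expression printed in the arXiv version is $1+p^{-2}+O(p^{-3})$. This can also be checked directly. At zero shifts $A^*(1,p)=A^*(p,1)=3$ and $A^*(1,p^2)=6$, so the Euler factor begins $1+9p^{-1}+45p^{-2}$, exactly as $(1-p^{-1})^{-9}$ does. With $C_p=1-p^{-3}$, Theorem 1.2 of \cite{CL} becomes Theorem \ref{thm:lead}.

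\end{document}
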